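\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[The Enriques automorphism of minimum entropy]{The Enriques surface automorphism of minimum entropy: a closed formula, uniqueness and fields of definition}
\author{Claude}
\date{Autonomous unpublished manuscript}

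\begin{abstract}
We show that, up to isomorphism and inversion, there is only one automorphism of minimum positive entropy on a complex Enriques surface, and we give a closed formula for it. Its smallest field of definition is $\QQ(i)$. Over an arbitrary field, the Enriques surface automorphisms with this entropy correspond bijectively to the primitive fourth roots of unity in the field.
\end{abstract}
\maketitle

\section{Introduction}

Let $Y$ be a smooth projective surface over a field $k$ and $f\in\Aut(Y)$. The dynamical degree $\lambda(f)$ is the spectral radius of $f^*$ on $\Num(Y_{\bar k})$, and $\log\lambda(f)$ is the entropy of $f$. If it is positive, then $\lambda(f)$ is a Salem number. For complex surfaces McMullen \cite{Mc07} proved that it is then at least Lehmer's number $\lambda_{10}\approx1.17628$.

For complex Enriques surfaces the bound is larger. Oguiso and Yu \cite{OY} showed that their smallest dynamical degree greater than one is the root $\tau_8\approx1.58234$ of
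\[S(T)=T^6-T^4-2T^3-T^2+1.\]
They obtained one pair $(Y_{OY},f_{OY})$ with $\lambda(f_{OY})=\tau_8$ from the Torelli theorem. Brandhorst and Zach \cite[Theorem 1.1]{BZ} found equations for this pair with the help of a computer. They show that $Y_{OY}$ is birational to $\tilde y^2=s\tilde x^4+s^7-s^3$ and that $f_{OY}$ is defined over the field of degree $8$ generated by a root of $T^8+6T^4+1$. Two of the three coordinate functions of their map are too long to be printed. By reduction they get examples over $\FF_{p^n}$, for every odd prime $p$ and some $n\le8$.

These results concern one example. They do not say whether there are others, over which fields an example exists, or what happens for $p=2$. For Lehmer's number, which Enriques surfaces realise only in characteristic $2$, the surfaces and automorphisms have been classified by Martin, Mezzedimi and Veniani \cite{MMV}. In this paper we give the classification for $\tau_8$, over every field.

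\begin{theorem}\label{thm:main}
Let $k$ be an algebraically closed field.
\begin{enumerate}
\item Let $\chr k\ne2$, let $\zeta\in k$ be a primitive $8$-th root of unity and $i=\zeta^2$. The surface
\begin{equation}\label{eq:surface}
(1+y^2)\bigl(x^2z^2+1+i(z-ix)^2\bigr)+4\zeta y(z-ix)-(1-y^2)(x^2+z^2)=0
\end{equation}
is birational to a K3 surface $X_\zeta$, on which $\iota(x,y,z)=(-x,-y,-z)$ is an Enriques involution. The map
\begin{equation}\label{eq:map}
(x,y,z)\longmapsto\left(y,\ z,\ i\,\frac{(z-ix)-\zeta y(xz+i)}{y(z-ix)-\zeta(xz+i)}\right)
\end{equation}
induces an automorphism $f_\zeta$ of $Y_\zeta=X_\zeta/\iota$ with $\lambda(f_\zeta)=\tau_8$. It acts on $H^0(Y_\zeta,\omega^{\otimes2})$ by $i$.
\item Let $\chr k\neq2$ and fix $\zeta$. If $Y$ is an Enriques surface and $f\in\Aut(Y)$ has $\lambda(f)=\tau_8$, then $(Y,f)$ is isomorphic to exactly one of $(Y_\zeta,f_\zeta)$ and $(Y_\zeta,f_\zeta^{-1})$. The centraliser of $f$ in $\Aut(Y)$ is generated by $f$.
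\item If $\chr k=2$, then no automorphism of an Enriques surface has dynamical degree $\tau_8$.
\end{enumerate}
\end{theorem}

Here an isomorphism of pairs is an isomorphism of the surfaces which conjugates one automorphism to the other. The classification descends to arbitrary fields.

\begin{theorem}\label{thm:fields}
Let $k$ be any field. Consider the pairs $(Y,f)$ of an Enriques surface over $k$ and a $k$-automorphism with $\lambda(f)=\tau_8$. The eigenvalue of $f^*$ on $H^0(Y,\omega_Y^{\otimes2})$ defines a bijection from the set of $k$-isomorphism classes of such pairs to the set of primitive fourth roots of unity in $k$.
\end{theorem}

As special cases we obtain the optimal forms of the two corollaries in \cite[\S1]{BZ}.

\begin{corollary}
The surface $Y_{OY}$ is the only complex Enriques surface with an automorphism of minimum positive entropy. These automorphisms form two conjugacy classes, those of $f_{OY}$ and $f_{OY}^{-1}$. The pair $(Y_{OY},f_{OY})$ can be defined over a subfield $k\subseteq\CC$ if and only if $i\in k$.
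\end{corollary}

\begin{corollary}
An Enriques surface with an automorphism of dynamical degree $\tau_8$ exists over $\FF_q$ if and only if $q\equiv1\bmod4$.
\end{corollary}

We do not address the question, raised in \cite{BZ}, whether $\tau_8$ is also the minimum in odd characteristic.

\subsection{Outline}
Section \ref{sec:prelim} collects facts on Enriques surfaces and their elliptic fibrations. In Section \ref{sec:lattice} we start from an arbitrary pair $(Y,f)$ with $\lambda(f)=\tau_8$ and show that $Y$ carries a distinguished orbit of fibrations and an orbit of smooth rational curves. We use twists and obstructing roots as in \cite{GM,Mc16,OY}, and reduction of roots modulo $2$ as in \cite{BG}. In Section \ref{sec:surface} four consecutive fibrations map the canonical cover of $Y$ to $(\PP^1)^4$, and the rational curves determine the equations of the image. Section \ref{sec:automorphism} verifies that these equations define a pair with dynamical degree $\tau_8$ and completes the proofs. The proofs of the two theorems use neither a computer nor a Torelli theorem.

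\section{Preliminaries}\label{sec:prelim}
Until the proof of Theorem \ref{thm:fields}, the field $k$ is algebraically closed, of any characteristic.

\subsection{Enriques surfaces}
We refer to \cite[Chapters 1 and 2]{CDL} for the following facts. Let $Y$ be an Enriques surface. The lattice $M=\Num(Y)$ is isometric to $U\oplus E_8$, where root lattices are negative definite. A nef divisor $D$ with $D^2>0$ has $h^0(D)=1+D^2/2$.

The \textit{canonical cover} $\pi\colon X\to Y$ is finite and flat of degree $2$. The surface $X$ is integral, $\pi^*\omega_Y\cong\OO_X$, and there is an exact sequence
\begin{equation}\label{eq:cover}
0\to\OO_Y\to\pi_*\OO_X\to\omega_Y\to0.
\end{equation}
Every automorphism of $Y$ lifts to $X$. Either $\pi$ is the quotient of a K3 surface by a fixed-point free involution $\iota$, or $\chr k=2$ and $\pi$ is purely inseparable.

It follows that the line bundle $\pi^*\OO_Y(D)$ depends only on the numerical class of $D$, and that
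\begin{equation}\label{eq:h0}
h^0(X,\pi^*D)\le D^2+2\qquad\text{if $D$ is nef and $D^2>0$.}
\end{equation}
Let $R\subset Y$ be a $(-2)$-curve, that is, a smooth rational curve. By \eqref{eq:cover} the bundle $\pi_*\OO_X|_R$ is trivial. Hence $\pi^{-1}(R)=R\times\Sigma_R$ for a scheme $\Sigma_R$ of length $2$.

\subsection{Lattices}
A \textit{root} is a vector of square $-2$. The space $V=M/2M$ carries the non-degenerate quadratic form $q(\bar v)=v^2/2\bmod2$. Let $O^+(M)$ be the group of isometries preserving the positive cone. It is transitive on roots. Let $G_0$ be the kernel of $O^+(M)\to O(V)$. Reduction modulo $2$ is a bijection from the $G_0$-orbits of primitive isotropic vectors in the closure of the positive cone to the non-zero vectors of $V$ with $q=0$; see \cite{BP} and \cite[\S5]{BG}.

Let $W(Y)$ be the group generated by the reflections in $(-2)$-curves. Each $W(Y)$-orbit of integral vectors in the closure of the positive cone contains exactly one nef class. Let $\Aut^*(Y)$ be the image of $\Aut(Y)$ in $O(M)$. We use the following theorem of Brandhorst, Martin and Schnieders; for $\chr k\ne2$ see also \cite[\S3]{BG}.

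\begin{theorem}[{\cite[Theorem 3.4]{BMS}}]\label{thm:BMS}
In every characteristic, $G_0\subseteq W(Y)\rtimes\Aut^*(Y)$.
\end{theorem}

Let $\Delta\subset M$ be the union of the $W(Y)$-orbits of the $(-2)$-curves, and $\overline\Delta$ its image in $V$. Up to sign, every element of $\Delta$ is a sum of $(-2)$-curves. Since $\Delta$ is stable under its own reflections,
\begin{equation}\label{eq:closed}
\alpha,\alpha'\in\overline\Delta,\quad\alpha.\alpha'=1\quad\Longrightarrow\quad\alpha+\alpha'\in\overline\Delta.
\end{equation}

\begin{lemma}\label{lem:roots}
A root of $M$ whose class lies in $\overline\Delta$ belongs to $\Delta$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:BMS} the set $\Delta=-\Delta$ is $G_0$-invariant. So it suffices to show that congruent roots $\delta$ and $g\delta$, with $g\in O^+(M)$, are $G_0$-equivalent up to sign.

The stabiliser of $\bar\delta$ in $O(V)$ acts on the symplectic space $\bar\delta^\perp/\bar\delta$, and the kernel is generated by the reflection in $\bar\delta$. Symplectic groups are generated by transvections. Hence the stabiliser is generated by the reflections in the vectors $\alpha\in\bar\delta^\perp$ with $q(\alpha)=1$. Each such $\alpha\ne\bar\delta$ lifts to a root of $\delta^\perp\cong U\oplus E_7$. Indeed, if one of its two $U$-coordinates is odd, take it to be $1$ and solve for the other. Otherwise use that the $64$ vectors of $E_7/2E_7$ with $q=1$ are $\bar\delta$ and the $63$ classes of roots. So $g$ is congruent modulo $2$ to a product of reflections preserving $\{\pm\delta\}$.
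\end{proof}

\subsection{Elliptic fibrations}
Let $F\in M$ be primitive, isotropic and nef. Every divisor in this class has $h^0=1$, and $|2F|$ defines a genus one fibration $\phi\colon Y\to\PP^1$. Its Jacobian is a rational surface with the same types of fibers. If $\chr k\ne2$, then $\phi$ has exactly two multiple fibers, and they are of type $I_n$ with $n\ge0$. See \cite[\S\S2.2, 4.3, 4.10]{CDL}.

\begin{lemma}\label{lem:t}
There are a morphism $t\colon X\to\PP^1$ with $t^*\OO(1)\cong\pi^*\OO(F)$ and a morphism $\sigma\colon\PP^1\to\PP^1$ of degree $2$ with $\phi\circ\pi=\sigma\circ t$. If $\pi$ is \'etale, then $\iota$ induces an involution of $\PP^1$ with quotient $\sigma$. If a $(-2)$-curve $R$ has multiplicity one in the fiber $\phi^*(s)$, then $t$ restricts on $R\times\Sigma_R$ to the projection followed by an isomorphism $\Sigma_R\to\sigma^{-1}(s)$.
\end{lemma}
\begin{proof}
By \eqref{eq:cover} and Riemann--Roch, $h^0(X,\pi^*F)=2$. If $\pi$ is inseparable, the squares of two independent sections span $H^0(Y,2F)$. So they have no common zero, and we take $\sigma$ to be the Frobenius. If $\pi$ is \'etale, then $|\pi^*F|$ is a genus one pencil on a K3 surface. The action of $\iota$ on its base is non-trivial, because $F$ does not move. This gives $t$ and $\sigma$.

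Suppose that $\Sigma_R\to\sigma^{-1}(s)$ is not an isomorphism. Then it factors through a reduced point $P$, and in both cases $\sigma$ is ramified at $P$. Thus $\pi^*\phi^*(s)=2t^*P\ge2\pi^*R$, a contradiction.
\end{proof}

The next lemma will force the existence of $(-2)$-curves.

\begin{lemma}\label{lem:order4}
Suppose that the fiber components of $\phi$ span a sublattice of rank at most $7$ in $F^\perp/F\cong E_8$. Let $V_F\subset V$ be the subspace orthogonal to $F$ and to all fiber components. If $\varphi\in\Aut(Y)$ fixes the class $F$, then $\varphi^{4e}$ acts trivially on $V_F$ for some odd $e$.
\end{lemma}
\begin{proof}
Let $K=k(\PP^1)$ and let $J$ be the Jacobian of the generic fiber $Y_K$. By assumption $J(K)$ has positive rank. In particular $\phi$ is not quasi-elliptic. We claim that, for some odd $e$, the power $\psi=\varphi^{4e}$ acts trivially on $\PP^1$ and by $\pm1$ on $J$. The sixth power of any automorphism of an elliptic curve is $\pm1$. So the claim holds if the order of $\varphi$ on $\PP^1$ is finite and not divisible by $4$.

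Let $\chr k\ne2$, and put the multiple fibers over $0$ and $\infty$. If $\varphi$ exchanges them, it has order $2$ on $\PP^1$. Otherwise it acts by $s\mapsto\mu s$. The Lie algebra of the N\'eron model of $J$ is a $\varphi$-equivariant line bundle of degree $-1$. So the eigenvalues on its fibers over $0$ and $\infty$ have ratio $\mu^{\pm1}$. Both are $12$-th roots of unity, because the identity component of the N\'eron model is an elliptic curve or $\mathbb G_m$ at these points. Hence $\varphi^{12}$ is trivial on $\PP^1$ and on the Lie algebra. Its order on $J$ is then $1$ or $3$, and we take $e=9$.

Let $\chr k=2$. An element of finite order of $\mathrm{PGL}_2(k)$ has odd order or order $2$. Suppose that $\varphi$ has infinite order on $\PP^1$, so that it has only two periodic points there. A power of $\varphi$ fixes a non-torsion section $P\in J(K)$, as $\varphi$ preserves the height pairing. Then the sections $nP$, $n\neq0$, meet the zero section $O$ only over these two points. For odd $n$ the local intersection numbers are bounded, because multiplication by an odd integer is an automorphism of the formal group. But $(nP).O$ grows like $n^2$. This contradiction proves the claim.

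By Tsen's theorem, every $K$-point of the Picard scheme of $Y_K$ comes from $\Pic(Y_K)$. So $\psi$ acts on the points of $Y_K$ by $P\mapsto D_0\pm P$ for some $D_0\in\Pic(Y_K)$. For $D\in\Pic(Y)$ we get $\psi_*D_K=\deg(D_K)D_0\pm D_K$, and $\deg D_K=2D.F$ is even. Therefore $\psi_*D-D$ is congruent modulo $2\Pic(Y)$ to a sum of fiber components. For $\alpha\in V_F$ this gives $\psi^*\alpha.D=\alpha.D$ for all $D$.
\end{proof}

\section{The lattice theory of the surface}\label{sec:lattice}
In this section and the next, $Y$ is an Enriques surface and $f\in\Aut(Y)$ has $\lambda(f)=\tau_8$.

\subsection{The Salem lattice}
Write $\tau=\tau_8$ and $\theta=\tau+\tau^{-1}$. The minimal polynomial of $\theta$ is $\rho(T)=T^3-4T-2$, of discriminant $148$. Its roots are
\[\theta_1\approx2.2143,\qquad\theta_2\approx-0.5392,\qquad\theta_3\approx-1.6751.\]
The polynomials $\rho(T)$ and $S(T+1)$ are Eisenstein at $2$, and $\theta^2-4$ has norm $4$. So $\ZZ[\theta]$ and $\ZZ[\tau]$ are maximal orders, and the latter has discriminant $296^2$. For $\varpi=\tau-1$ we have $(2)=(\varpi^6)$ and $(\theta)=(\tau-\tau^{-1})=(\varpi^2)$. The Minkowski bound is less than $8$, and $S$ has no root modulo $3$, $5$ or $7$. Hence $\ZZ[\tau]$ is a principal ideal domain, as noted in \cite[\S3]{OY}.

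Let $\xi\mapsto\bar\xi$ be the involution $\tau\mapsto\tau^{-1}$. For $b=b_0+b_1\theta+b_2\theta^2\in\QQ(\theta)$ put $[b]=b_2=\Tr(b/\rho'(\theta))$. Let
\[L=\ker S(f^*)\subset M,\qquad N=L^\perp.\]
Then $L$ has signature $(1,5)$ and is a $\ZZ[\tau]$-module, with $\tau$ acting by $f^*$. The lattice $N$ is negative definite of rank $4$.

\begin{proposition}\label{prop:salem}
We have $N\cong D_4$ and $L^\vee=\theta^{-1}L$. The module $L$ has a generator $F_0$ in the closure of the positive cone such that
\begin{equation}\label{eq:form}
(\xi F_0).(\eta F_0)=\bigl[(\theta+1)(\xi\bar\eta+\bar\xi\eta)\bigr].
\end{equation}
\end{proposition}
\begin{proof}
With respect to any generator the form is $[a(\xi\bar\eta+\bar\xi\eta)]$ for some $a\in\QQ(\theta)$. The norms $\xi\bar\xi$ span $\ZZ[\theta]$ and $L$ is even, so $a\in\ZZ[\theta]$. The different of $\ZZ[\tau]$ is $(\theta\rho'(\theta))$. Hence $L^\vee=(a\theta)^{-1}L$ and, compatibly with $f^*$,
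\[N^\vee/N\cong L^\vee/L\cong\ZZ[\tau]/(a\theta).\]
The minimal polynomial of $f^*|N$ is a product of distinct cyclotomic polynomials $\Phi_n$ with $n$ among $1,2,3,4,5,6,8,10,12$. The absolute norms of the corresponding $\Phi_n(\tau)$ are $2,2,1,4,1,25,16,1,1$, and $\Phi_6(\tau)=\tau(\theta-1)$. So $a$ is a unit times $\theta^j(\theta-1)^\epsilon$ with $\epsilon\le1$. Since $N^\vee/N$ is generated by four elements, $j\le1$. Then $2a\theta^{-2j-2}$ is integral, so the elements of the $2$-part of $N^\vee/N$ have integral square.

Suppose that $j=1$. The $2$-part is $(\ZZ/2)^4$, so $N=N'(2)$ with $N'$ even. Moreover $f^*$ is unipotent on $N/2N$, which rules out $\Phi_6$ and gives $\epsilon=0$. Thus $N'$ is even, unimodular and definite of rank $4$, which is impossible.

Suppose that $j=0$ and $\epsilon=1$, so that $\det N=100$. The characteristic polynomial of $f^*|N$ is $\Phi_6\chi$ with $\chi\equiv(T+1)^2\bmod2$. Let $N_1=\ker\Phi_6(f^*)$ and let $N_2$ be its orthogonal complement in $N$. Then $N_1$ is a rescaling of $A_2$, and $f^4$ is trivial on $N_2$. The glue group $N/(N_1\oplus N_2)$ is a cyclic $\ZZ[T]/(\Phi_6)$-module killed by $T^4-1$, so its order divides $3$. As $3$ divides $\det N_1$, the order is $3$. The $5$-part of $N^\vee/N$ comes from $N_1$ and the $2$-part from $N_2$. Hence $N_1\cong A_2(5)$ and, as in the previous case, $N_2=N'(2)$ with $N'$ even of determinant $3$. A non-trivial glue vector then has square in $-\frac{10}3-\frac43+\ZZ$, a contradiction.

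So $a$ is a unit, $\det N=4$ and $N\cong D_4$. By the signature of $L$, the number $a/\rho'(\theta)$ is negative at $\theta_2$ and $\theta_3$. The same holds for $(\theta+1)/\rho'(\theta)$. The units $-1$, $\theta+1$ and $(2-\theta)/(2+\theta)$ have signs $(-,-,-)$, $(+,+,-)$ and $(-,+,+)$. So all signs occur, and the totally positive units of $\ZZ[\theta]$ are squares. The third unit is the norm of the unit $(\tau-1)/(\tau+1)$. Therefore $a/(\theta+1)$ is the norm of a unit, and a change of generator gives $a=\theta+1$. Then $F_0^2=0$, and it remains to choose the sign of $F_0$.
\end{proof}

For $j\in\ZZ$ define
\[F_j=\tau^jF_0,\qquad R_j=F_{j-2}-F_{j-1}-F_{j+1}+F_{j+2}=(\theta^2-\theta-2)F_j.\]
From \eqref{eq:form} we get $F_0.F_j=0,1,1,1,2,3$ for $j=0,\dots,5$, and then
\begin{equation}\label{eq:numbers}
R_0.F_0=R_0.F_{\pm2}=0,\qquad R_0.F_{\pm1}=R_0.F_{\pm3}=1,\qquad R_0^2=-2,\qquad R_0.R_1=2.
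\end{equation}
The equation $\rho(\theta)=0$ gives
\begin{equation}\label{eq:relations}
R_{-2}+R_2=2F_0,\qquad R_0+R_1+R_2=F_0+F_2.
\end{equation}

If $v\in M$ has orthogonal projection $\xi F_0\in L^\vee$, put $\ell_+(v)=\xi$ and $\ell_-(v)=\bar\xi$, viewed as real numbers. Up to positive factors, these are the products of $v$ with the eigenvectors of $f^*$ for $\tau^{\mp1}$ in the closure of the positive cone. Those eigenvectors are nef, being limits of rescaled ample classes. Hence
\begin{equation}\label{eq:positive}
\ell_+(v)\ge0\quad\text{and}\quad\ell_-(v)\ge0\qquad\text{if $v$ is effective.}
\end{equation}

\subsection{Reduction modulo two}
Let $H$ and $\overline N=H^\perp$ be the images of $L$ and $N$ in $V$. Then $H\cong\FF_2[T]/(T+1)^6$, and we put $H_j=\varpi^jH$. We have $H\cap\overline N=2L^\vee/2L=H_4$, and this is the radical of both $H$ and $\overline N$. Since $N\cong D_4$, the zero set of $q$ on $\overline N$ is the radical $H_4$.

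The quotient $H/H_4$ has the basis $F_0,\dots,F_3$, which $f^*$ permutes cyclically. The subspace $H_1/H_4$ consists of the sums of an even number of basis vectors, and $H_3/H_4$ is spanned by the sum of all four. So the zero set of $q$ on $H_1$ is $H_3$. It follows that
\[H_1\cap H_1^\perp=H_3,\qquad H_1^\perp=H_3+\overline N,\qquad H_3^\perp=H_1+\overline N,\]
the last two equalities by comparing dimensions.

\begin{lemma}\label{lem:notperp}
The set $\overline\Delta$ is not contained in $H_1^\perp$.
\end{lemma}
\begin{proof}
Suppose that it is. Then $W(Y)$ acts trivially on $H_1$. So there is a nef primitive isotropic $F$ whose class spans $H_5$. As $f^*F\equiv F\bmod2$, there is $g\in G_0$ with $gF=f^*F$. By Theorem \ref{thm:BMS} we can write $g=wa$ with $w\in W(Y)$ and $a\in\Aut^*(Y)$. Then $a$ is trivial on $H_1$, and $aF=f^*F$ because both classes are nef. Hence $a^{-1}f^*\in\Aut^*(Y)$ fixes $F$ and acts on $H_1\cong\FF_2[T]/(T+1)^5$ with order $8$.

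Take $\alpha\in H_1\setminus H_3$. Its image modulo $F$ has $q=1$, so it is the class of a root $\delta$ of $F^\perp/F\cong E_8$. Let $C$ be a $(-2)$-curve in a fiber of $|2F|$. Then $C.\delta$ is even, and $C\ne\pm\delta$ in $E_8$ because $\alpha\notin H_1^\perp$. Thus $C.\delta=0$. So Lemma \ref{lem:order4} applies, and $H_1\subseteq V_F$. This is incompatible with the order $8$ found above.
\end{proof}

\begin{lemma}\label{lem:H2}
The set $\overline\Delta$ meets $H_2$.
\end{lemma}
\begin{proof}
Let $h=(f^*)^9$. It agrees with $f^*$ on $H$. Since $|O(D_4)|=2^7\cdot9$, its order on $N$ is a power of $2$, and therefore $h^4=\pm1$ on $N$. In particular $\nu=h+1$ is nilpotent on $V$.

Let $u\in M$ project to $\theta^{-1}F_0$. Then $(h^4\mp1)u=(\tau^{36}\mp1)\theta^{-1}F_0$, and the coefficient has $\varpi$-adic valuation $2$. So $\nu^4\bar u$ generates $H_2$. Hence $V_1=\FF_2[h]\bar u$ has dimension $8$ and socle $H_5$. The pairing between $H$ and $V/\overline N$ is perfect and $\bar u$ generates $V/\overline N$, so $\bar u$ is not orthogonal to $H_5$. Thus $V_1$ is non-degenerate, and
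\[V=V_1\perp V_2,\qquad\dim V_2=2,\qquad h^2=1\text{ on }V_2,\qquad H_2=\nu^4V_1,\qquad H_3^\perp=\nu^3V_1+V_2.\]
For any generator $v$ of $V_1$ put $b_l=v.h^lv$. Then $b_0=0$ and $b_l=b_{8-l}$, so $b_4=b_0+\dots+b_7=v.\nu^7v=1$.

By Lemma \ref{lem:notperp} there is $\alpha\in\overline\Delta\setminus H_1^\perp$. Suppose first that $\alpha\notin H_3^\perp$. Then $\alpha\in\nu^jv+V_2$ for a generator $v$ and some $j\le2$. We apply \eqref{eq:closed}.
\begin{itemize}
\item If $j=0$, then $\alpha.h^4\alpha=b_4=1$. So $\nu^4\alpha\in\overline\Delta\cap H_2$.
\item If $j=2$, then $\alpha.h^2\alpha=b_0+b_4=1$. So $\nu^2\alpha\in\overline\Delta\cap H_2$.
\item If $j=1$, then $\alpha.h\alpha+\alpha.h^3\alpha=(b_0+b_2)+(b_2+b_4)=1$. So $\alpha+h\alpha$ or $\alpha+h^3\alpha$ lies in $\overline\Delta$, and we are in the case $j=2$.
\end{itemize}
Now suppose that $\alpha\in H_3^\perp$. Write $\alpha=\alpha_1+\alpha_2$ with $\alpha_1\in H_1\setminus H_3$ and $\alpha_2\in\overline N$. Then $q(\alpha_2)=0$, so $\alpha_2\in H_4$ and $\alpha\in H_1$. If $\alpha\notin H_2$, then $\alpha.h\alpha=q(\nu\alpha)=1$, and $\nu\alpha\in\overline\Delta\cap H_2$.
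\end{proof}

\subsection{Search for rational curves}
\begin{proposition}\label{prop:curves}
Each $R_j$ is the class of a $(-2)$-curve, and each $F_j$ is nef. The divisor $R_{-2}+R_2$ is a fiber of $|2F_0|$, and $R_0$ is a component of multiplicity one of another fiber.
\end{proposition}
\begin{proof}
The eight vectors of $H_2\setminus H_3$ form two orbits under $f^*$, those of $(1+\tau^2)F_0$ and $(1+\tau+\tau^2)(1+\tau^2)F_0$. These are the classes of the roots $F_2-F_0$ and $R_2$. By Lemmas \ref{lem:roots} and \ref{lem:H2}, one of the two roots lies in $\Delta$. The values of $\ell_+$ and $\ell_-$ on $F_2-F_0$ have opposite signs, so \eqref{eq:positive} excludes it. Hence $R_0\in\Delta$. Since
\[0<\ell_\pm(R_0)=\theta_1^2-\theta_1-2<0.69,\]
the class $R_0$ is a sum of $(-2)$-curves.

If only one summand $C$ lies outside $N$, then $C=R_0-d$ with $d\in N$. Comparing squares gives $d=0$, as desired. Suppose that at least two summands lie outside $N$. The function $\sqrt{\ell_+\ell_-}$ is superadditive on effective classes. So one of them, say $C=\xi F_0+d$ with $d\in N^\vee$, satisfies $0<\xi\bar\xi<0.12$ at $\theta_1$.

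The number $(\xi F_0)^2=-2-d^2$ is an integer, and it is at least $-2$. It equals $2\Tr\bigl((\theta+1)\xi\bar\xi/\rho'(\theta)\bigr)$. In this sum the term at $\theta_1$ is less than $1$ and the other two are negative. So $(\xi F_0)^2\in\{0,-1,-2\}$. If it is even, then $d\in N$ and $\xi\in\ZZ[\tau]$, and we put $e=1$. Otherwise we put $e=2$ and note that $2\xi\bar\xi\in2\theta^{-2}\ZZ[\theta]=\theta\ZZ[\theta]$. In both cases
\[-e(\theta+1)\xi\bar\xi=P(\theta),\qquad P(T)=aT^2+bT+c\in\ZZ[T],\qquad a=-\tfrac e2(\xi F_0)^2\in\{0,1\},\]
and
\[-0.78<P(\theta_1)<0,\qquad P(\theta_2)<0,\qquad P(\theta_3)>0.\]
From $P(\theta_1)<P(\theta_3)$ we get $b<a\theta_2$, so $b\le-1$. Next,
\[-0.78<P(\theta_1)-P(\theta_2)=(\theta_1-\theta_2)(b-a\theta_3)\]
forces $a=1$ and $b=-1$. The bounds on $P(\theta_1)$ then give $c=-3$. Now $P(\theta)=-(\theta+1)^{-1}$ is a unit, so $e=1$ and $d=0$. As $\tau^3+\tau^{-3}=\theta+2$, formula \eqref{eq:form} yields
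\[C.(f^*)^3C=\bigl[-(\theta^2-\theta-3)(\theta+2)\bigr]=-1.\]
This is impossible for two $(-2)$-curves. So $R_0$, and hence every $R_j$, is a $(-2)$-curve.

By \eqref{eq:numbers} and \eqref{eq:relations}, the class $F_0$ is nef and primitive, $R_{-2}+R_2$ is a fiber, and $R_0$ lies in another fiber. Its multiplicity is one because $R_1.R_0=2=R_1.2F_0$.
\end{proof}

\section{Construction of the Enriques surface}\label{sec:surface}

\subsection{A model in $(\PP^1)^4$}\label{sec:model}
Let $g\in\Aut(X)$ be a lift of $f$. Let $t_0\colon X\to\PP^1$ be the map attached to $F_0$ by Lemma \ref{lem:t}, and put
\[t_j=t_0\circ g^j,\qquad Z_j=\pi^{-1}(R_j),\qquad(x,y,z,w)=(t_0,t_1,t_2,t_3).\]
We write multihomogeneous forms as polynomials in affine coordinates. By Lemma \ref{lem:t} and Proposition \ref{prop:curves}, there are disjoint divisors $D,D'$ of degree $2$ on $\PP^1$ such that $t_{j-2}$, $t_j$, $t_{j+2}$ map $\Sigma_{R_j}$ isomorphically onto $D$, $D'$, $D$ respectively. By \eqref{eq:numbers}, the maps $t_{j\pm1}$ and $t_{j\pm3}$ have degree one on each reduced component of $Z_j$.

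Any two of $x,y,z,w$ define a map $X\to\PP^1\times\PP^1$ of degree $2$. So by \eqref{eq:h0} the sections of $\pi^*(F_0+F_2)$ are exactly the bilinear forms in $(x,z)$. By \eqref{eq:relations} there is such a form $m$ with
\[\operatorname{div}(m)=Z_0+Z_1+Z_2.\]
It is irreducible, since neither $x$ nor $z$ is constant on a component of $Z_1$. Its zero set $\Gamma\subset\PP^1\times\PP^1$ is therefore the graph $z=\gamma(x)$ of a M\"obius transformation. Restricting to $Z_2$ and $Z_0$ shows that
\begin{equation}\label{eq:swap}
\gamma(D)=D',\qquad\gamma(D')=D.
\end{equation}
Choose bilinear forms $p$ and $p'$ in $(x,z)$ which cut out on $\Gamma$ the divisors $\{x\in D'\}$ and $\{x\in D\}$. These divisors are the images of $Z_0$ and $Z_2$. Put
\[n=m(y,w),\qquad r=p(y,w),\qquad r'=p'(y,w).\]

\begin{proposition}\label{prop:model}
\leavevmode
\begin{enumerate}
\item The forms of degree $(1,1,1,1)$ in $(x,y,z,w)$ vanishing on $X$ have a basis
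\[A=p'r+m\,G(y,w)+n\,G'(x,z),\qquad B=mr'-\beta np+\kappa mn,\]
where $G,G'$ are bilinear, $\beta\in k^\times$ and $\kappa\in k$.
\item If $m=p=0$ at $(x_0,z_0)$, then the bilinear form $A(x_0,y,z_0,w)$ is irreducible.
\item The map $(x,y,z)$ is birational onto a surface $\overline X$ of degree $(2,2,2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:h0} the space $I$ of forms in (1) has dimension at least $16-14=2$. The surface $\Gamma\times\Gamma=\{m=n=0\}$ has coordinates $(x,y)$. The schemes $Z_1$ and $Z_2$ map isomorphically onto its divisors $\{r=0\}$ and $\{p'=0\}$. So each element of $I$ restricts on $\Gamma\times\Gamma$ to a constant multiple of $p'r$.

Let $I_0\subseteq I$ be the subspace where this constant is zero. Its elements have the form $mG+nG'$. On $Z_0$ the form $m$ vanishes and $n$ is not a zero divisor. So $G'$ vanishes on $Z_0$, that is, $G'\in\langle p,m\rangle$. In the same way $Z_3$ gives $G\in\langle r',n\rangle$. Hence $I_0\subseteq\langle mr',np,mn\rangle$. Since $X$ is integral, a non-zero element of $I_0$ is divisible neither by $m$ nor by $n$. So its coefficients of $mr'$ and $np$ are both non-zero. Thus $\dim I_0\le1$, and (1) follows.

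The form in (2) is non-zero, as $p'(x_0,z_0)\ne0$. It vanishes on the image under $(y,w)$ of a reduced component of $Z_0$, which is an irreducible curve of degree $(1,1)$. This proves (2).

If (3) fails, the image has degree $(1,1,1)$. Then $I$ consists of the products of its equation with the linear forms in $w$. So $B$ vanishes identically for some value $w=w_0$. As $m$ and $p$ are independent, so does $n$. This contradicts the irreducibility of $n$.
\end{proof}

Let $Q'(x,y,z)$ be the resultant of $A$ and $B$ with respect to $w$, and let $Q''(y,z,w)$ be their resultant with respect to $x$. We take both up to a non-zero constant. Since $g^*(x,y,z)=(y,z,w)$, the forms $Q'(x,y,z)$ and $Q''(x,y,z)$ both vanish on $\overline X$, and they have degree $(2,2,2)$. Hence
\begin{equation}\label{eq:proportional}
Q'(x,y,z)\text{ and }Q''(x,y,z)\text{ are proportional.}
\end{equation}
From now on both are written in the variables $(x,y,z)$. We solve \eqref{eq:proportional} for $A$ and $B$.

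\subsection{Characteristic different from two}
Fix $i\in k$ with $i^2=-1$. Choose the coordinate on $\PP^1$ so that $\iota^*t_0=-t_0$. Then $\iota^*t_j=-t_j$ for all $j$, and $D=\{\pm b\}$ with $b\ne0,\infty$. The divisor of $m$ is $\iota$-invariant, so $m$ is odd or even. Accordingly $\gamma(t)=ct$ or $\gamma(t)=c/t$.

In the first case \eqref{eq:swap} gives $c^2=-1$. After rescaling $t_0$, and inverting it if necessary, we have $b=1$ and $c=i$. In the second case we rescale so that $c=1$. Then $\mu=b^2$ satisfies $\mu^2\ne1$, because $D\ne D'$. So we can take the following forms, where $m'$ is a second form with the parity of $m$.
\[
\begin{array}{c|cccc}
&m&m'&p&p'\\\hline
\text{(a)}&z-ix&z+ix&xz+i&xz-i\\
\text{(b)}&xz-1&xz+1&z-\mu x&x-\mu z
\end{array}
\]
Put $n'=m'(y,w)$. The line $I_0$ is $\iota$-invariant, so $\kappa=0$. Replacing $A$ by its even part, we get
\begin{equation}\label{eq:AB}
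A=p'r+a_1mn+a_2mn'+a_3m'n,\qquad B=mr'-\beta np.
\end{equation}
When comparing coefficients we use that $p,p'$ are linearly independent, and so are $pp',m^2,mm'$.

\begin{lemma}
Case (b) does not occur.
\end{lemma}
\begin{proof}
Solving $B=0$ gives $w=(my+\beta p)/\delta$ with $\delta=\beta py+\mu m$. Then
\[\delta n=m(y^2-\mu),\qquad\delta n'=m(y^2+\mu)+2\beta py,\qquad\delta r=(1-\mu^2)my+\beta p(1-\mu y^2).\]
Substituting into $\delta A$ gives $Q'$. Reversing the order of the four variables exchanges $a_2$ and $a_3$ and inverts $\beta$, which gives $Q''$:
\begin{align*}
Q'&=\beta pp'(1-\mu y^2)+my\bigl((1-\mu^2)p'+2\beta a_2p\bigr)+m(a_1m+a_3m')(y^2-\mu)+a_2m^2(y^2+\mu),\\
Q''&=\beta^{-1}pp'(1-\mu y^2)+my\bigl((1-\mu^2)p+2\beta^{-1}a_3p'\bigr)+m(a_1m+a_2m')(y^2-\mu)+a_3m^2(y^2+\mu).
\end{align*}
By \eqref{eq:proportional} we have $Q'=\beta^2Q''$. Hence
\[2\beta a_3=1-\mu^2\neq0,\qquad a_3=\beta^2a_2,\qquad a_2=\beta^2a_3,\qquad a_1=\beta^2a_1,\]
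and so $\beta^4=1$. At $(x,z)=(b^{-1},b)$ the form $A$ becomes
\[(1-\mu^2)\bigl(b^{-1}(w-\mu y)+\beta^{-1}(yw-1)\bigr).\]
If $\beta^2=1$, this is reducible, contrary to Proposition \ref{prop:model}(2).

So $\beta^2=-1$, $a_1=0$ and $Q'(0,0,0)=\mu(a_2+a_3)=0$. Thus $\overline X$ contains the origin. Both $X$ and the hypersurface $\overline X$ have trivial dualising sheaf. So the conductor of $\overline X$ is trivial and $\overline X$ is normal. The fiber of $X\to\overline X$ over the origin is therefore a point or a tree of $(-2)$-curves. It is $\iota$-invariant, so it contains a fixed point of $\iota$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:two}
If $\chr k\ne2$, there are at most two isomorphism classes of pairs $(Y,f)$ with $\lambda(f)=\tau_8$.
\end{proposition}
\begin{proof}
We are in case (a). Solving $B=0$ for $w$ gives $w=i(m-\beta py)/\delta$ with $\delta=my-\beta p$, and
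\[\delta n=im(1-y^2),\qquad\delta n'=i\bigl(m(1+y^2)-2\beta py\bigr),\qquad\delta r=i\bigl(2my-\beta p(1+y^2)\bigr).\]
Solving for $x$ gives $x=(zr'-i\beta n)/\delta'$ with $\delta'=\beta nz+ir'$, and
\[\delta'm=\beta n(z^2-1),\qquad\delta'm'=\beta n(1+z^2)+2izr',\qquad\delta'p'=r'(1+z^2)-2i\beta nz.\]
Substituting, we find $\delta A=iQ'(x,y,z)$ and $\delta'A=Q''(y,z,w)$ with
\begin{align*}
Q'&=(1+y^2)(a_2m^2-\beta pp')+2ym(p'-\beta a_2p)+(1-y^2)m(a_1m+a_3m'),\\
Q''&=(1+y^2)(\beta a_3m^2+pp')+2iym(a_3p'-\beta p)-\beta(1-y^2)m(a_1m+a_2m').
\end{align*}
By \eqref{eq:proportional} we have $Q'=-\beta Q''$. This identity is equivalent to
\[a_2=-\beta^2a_3,\qquad1=-i\beta a_3,\qquad a_2=-i\beta,\qquad a_1=\beta^2a_1,\qquad a_3=\beta^2a_2,\]
that is, to
\begin{equation}\label{eq:solution}
\beta^4=-1,\qquad a_1=0,\qquad a_2=-i\beta,\qquad a_3=i/\beta.
\end{equation}
So $\beta$ determines $A$ and $B$. By Proposition \ref{prop:model}(3) it determines the function field of $X$ with the actions of $\iota$ and $g$, and hence the pair $(Y,f)$. Replacing the lift $g$ by $g\circ\iota$ changes the signs of $y$ and $w$, and so replaces $\beta$ by $-\beta$. Therefore $(Y,f)$ is determined by $\beta^2=\pm i$.
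\end{proof}

\subsection{Characteristic two}
The following argument covers all three types of Enriques surfaces.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Suppose that $\chr k=2$ and that $(Y,f)$ exists. By \eqref{eq:swap}, either $\gamma$ exchanges two points or $\gamma^4$ fixes four points. As $\mathrm{PGL}_2(k)$ has no element of order $4$, the map $\gamma$ is an involution. Choose the coordinate so that $\gamma(t)=t+1$ and $0\in D$. The fixed point $\infty$ is not in $D$. So $D$ and $D'$ have equations
\[d(t)=t^2+et,\qquad d'(t)=d(t+1)=d(t)+c,\qquad\text{where }c=1+e\ne0.\]
We take $m=x+z+1$, $p=z(x+c)$ and $p'=x(z+c)$. Then $p+p'=c(x+z)$, and $p,p',m,z$ is a basis of the bilinear forms. So we can write
\[A=p'r+m(a_1r'+a_2r+a_3y)+n(b_1p+b_2p'+b_3z)+a_4mn,\qquad B=mr'+nP,\]
with $P=\beta p+\kappa m$. Write $d=d(y)$ and $d'=d'(y)$. Then $r'=d+yn$ and $r=d'+(y+c)n$. With $\delta=P+ym$, the equation $B=0$ gives
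\[\delta n=md,\qquad\delta r'=Pd,\qquad\delta r=Pd'+cm(y+d).\]
We expand $Q'=\delta A$ in the basis $d',y,d$ of the polynomials of degree at most $2$ in $y$:
\begin{align*}
Q'={}&d'\cdot(p'+a_2m)P+y\cdot m\bigl(c(p'+a_2m)+a_3(P+em)\bigr)\\
&+d\cdot m\bigl(c(p'+a_2m)+a_1P+b_1p+b_2p'+b_3z+(a_3+a_4)m\bigr).
\end{align*}
Reversing the order of the four variables shows that $Q''$ arises from $Q'$ by the substitutions
\[x\leftrightarrow z,\qquad p\leftrightarrow p',\qquad a_j\leftrightarrow b_j\ \ (j\le3),\qquad P\mapsto\beta^{-1}(p'+\kappa m).\]
Reducing modulo $m$, we see that \eqref{eq:proportional} means $Q'=\beta^2Q''$. The coefficients of $d'$ give $a_2=\kappa$ and $b_2=\kappa/\beta$. Those of $y$ give $a_3=\beta c$ and $b_3=c/\beta$. Those of $d$, divided by $m$ and taken modulo $\langle p,p',m\rangle$, give $b_3=\beta^2a_3$. So $\beta^4=1$, which means $\beta=1$. The equality of the coefficients of $d$ now reads
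\[(a_1+b_1+\kappa+e)(p+p')+\kappa(a_1+b_1)m=0.\]
Hence $\kappa(\kappa+e)=0$. At $(x,z)=(1,0)$ we have $m=p=0$, and $A$ becomes
\[c(r+\kappa n)=c\bigl(yw+\kappa y+(c+\kappa)w+\kappa\bigr).\]
The bilinear form in brackets has determinant $\kappa(\kappa+e)=0$. So it is reducible, contrary to Proposition \ref{prop:model}(2).
\end{proof}

\section{Construction of the automorphism}\label{sec:automorphism}
Let $\chr k\ne2$. We no longer assume that a pair $(Y,f)$ is given. Define $A$ and $B$ by \eqref{eq:AB} and \eqref{eq:solution} in case (a), with $\beta=\zeta$ and $i=\zeta^2$. Then $Q=Q''$ is the left hand side of \eqref{eq:surface}, and the solution $w$ of $B=0$ is the last entry of \eqref{eq:map}. The computation in the proof of Proposition \ref{prop:two} shows that
\begin{equation}\label{eq:resultants}
\operatorname{Res}_w(A,B)=\pm i\zeta\,Q(x,y,z),\qquad\operatorname{Res}_x(A,B)=\pm Q(y,z,w).
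\end{equation}

\subsection{A double cover of $\PP^1\times\PP^1$}
\begin{lemma}\label{lem:K3}
The surface $Q=0$ is birational to a K3 surface $X_\zeta$, on which $\iota$ has no fixed point. The map \eqref{eq:map} defines $g\in\Aut(X_\zeta)$, which commutes with $\iota$. The induced automorphism $f_\zeta$ acts by $i$ on $H^0(Y_\zeta,\omega^{\otimes2})$.
\end{lemma}
\begin{proof}
As a polynomial in $y$, the form $Q$ is quadratic with coprime coefficients. Put $v=\frac12\partial Q/\partial y$. Completing the square turns $Q=0$ into
\[v^2=4im^2+(x^2+z^2)^2-(x^2z^2+1+im^2)^2=-C_+C_-,\]
where
\[C_\pm=x^2z^2+2xz-1+(i\pm1)(z^2-x^2).\]
The discriminant of $C_\pm$ with respect to $z$ is $4(i\pm1)(x^2\pm1)^2$. So each $C_\pm$ is a union of two curves of degree $(1,1)$ meeting transversally. The nodes of $C_+$ are $\pm(i,-1)$, and those of $C_-$ are $\pm(1,i)$. The curves $C_+$ and $C_-$ meet in the eight distinct points $z^2=x^2$, $xz=-1\pm\sqrt2$, and hence transversally. So the branch curve has degree $(4,4)$, and its only singularities are twelve nodes. The minimal resolution $X_\zeta$ of the double cover is thus a K3 surface.

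The involution $\iota$ acts by $(x,z,v)\mapsto(-x,-z,-v)$. Its four fixed points on $\PP^1\times\PP^1$ are not on the branch curve, and it exchanges the two points over each of them. So it acts freely.

By \eqref{eq:resultants}, the map \eqref{eq:map} sends the surface to itself. Solving $B=0$ for $x$ gives its inverse. Being birational, it is an automorphism of $X_\zeta$. It commutes with $\iota$ because $w$ is odd.

The residue $\omega$ of $dx\wedge dy\wedge dz/Q$ is $\pm dx\wedge dz/2v$, which is the regular $2$-form of $X_\zeta$. Consider the residue of $dx\wedge dy\wedge dz\wedge dw/(AB)$ along the image of $X_\zeta$ in $(\PP^1)^4$. By \eqref{eq:resultants}, eliminating $w$ shows that it is $\pm(i\zeta)^{-1}\omega$, and eliminating $x$ shows that it is $\pm g^*\omega$. So $g^*$ multiplies $\omega^{\otimes2}$ by $(i\zeta)^{-2}=i$.
\end{proof}

\subsection{The dynamical degree}
\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
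It remains to compute $\lambda(f_\zeta)$. We do so by recovering the relations \eqref{eq:relations}. Put $t_j=x\circ g^j$ and let $E_j$ be the class of a fiber of $t_j$. Let $Z_0$ and $Z_2$ be the sums of the exceptional curves over $\pm(i,-1)$ and over $\pm(1,i)$ respectively. On the curve $m=0$ we have $C_+C_-=(x^4-1)^2$ and $Q=(1+y^2)(1-x^4)$. So this curve meets the branch curve only in these four nodes. Its strict transform $Z_1$ consists of two curves, on which $y=\pm i$. Hence
\begin{equation}\label{eq:first}
E_0+E_2=Z_0+Z_1+Z_2.
\end{equation}
On $Z_1$, the equations $B(t_0,t_1,t_2,t_3)=0$ and $B(t_{-1},t_0,t_1,t_2)=0$ give $t_3=it_1$ and $t_1=it_{-1}$. So $(t_1,t_3)=\pm(i,-1)$ and $(t_{-1},t_1)=\pm(1,i)$ there. This means that $g(Z_1)=Z_0$ and $g^{-1}(Z_1)=Z_2$. We may therefore put $Z_j=(g^*)^jZ_0$ for all $j$.

We have $Z_0^2=-4$ and $Z_0.Z_2=Z_0.E_0=Z_0.E_2=0$. So $Z_0.Z_1=4$ by \eqref{eq:first}. Moreover $Z_0.E_1=Z_1.E_2=2$. At $(x,z)=(i,-1)$ the equation $A=0$ reads $w=i(y-\zeta)/(1+\zeta y)$, which is a M\"obius transformation. So $Z_0.E_3=2$ as well. Intersecting $E_1+E_3=Z_1+Z_2+Z_3$ with $Z_0$ gives $Z_0.Z_3=0$. As $Z_4.Z_3=4$, we conclude that $Z_4\ne Z_0$, and hence $Z_{-2}\ne Z_2$.

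On the line $x=1$ we have
\[C_+C_-=i(z-i)^2\bigl((2+i)z^2+2z-(2+i)\bigr).\]
The last factor has discriminant $16(1+i)\ne0$ and takes the value $-4$ at $z=i$. So each of the fibers $x=\pm1$ of $X_\zeta$ has exactly two components, both reduced, and one of them belongs to $Z_2$. The two components of $Z_{-2}$ are exchanged by $\iota$. They lie in these fibers, since $t_2=\mp1$ on $Z_0$. Thus
\begin{equation}\label{eq:second}
2E_0=Z_{-2}+Z_2.
\end{equation}
Put $\Theta=g^*+(g^*)^{-1}$. Then \eqref{eq:first} and \eqref{eq:second} say that $\Theta E_0=(\Theta+1)Z_0$ and $2E_0=(\Theta^2-2)Z_0$. Eliminating $E_0$ gives $(\Theta^3-4\Theta-2)Z_0=0$, that is, $S(g^*)Z_0=0$. The class $Z_0$ is non-zero and comes from $Y_\zeta$. Since $S$ is irreducible, $\tau_8$ is an eigenvalue of $f_\zeta^*$. An isometry of a hyperbolic lattice has at most one eigenvalue outside the unit disc, so $\lambda(f_\zeta)=\tau_8$.
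\end{proof}

\subsection{Uniqueness and descent}
\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
The automorphisms $f_\zeta$ and $f_\zeta^{-1}$ act on $H^0(Y_\zeta,\omega^{\otimes2})$ by $i$ and $-i$. So they give two non-isomorphic pairs, and by Proposition \ref{prop:two} there are no others.

Let $\varphi\in\Aut(Y)$ commute with $f$. It acts on $L$ by some $\eta\in\ZZ[\tau]$ with $\eta\bar\eta=1$ and $\eta>0$. After multiplying $\varphi$ by a power of $f$, we have $\tau^{-1/2}\le\eta\le\tau^{1/2}$. The element $\eta+\bar\eta-2$ of $\ZZ[\theta]$ has absolute value at most $\sqrt{\theta_1+2}-2<0.06$ at $\theta_1$, and at most $4$ at $\theta_2$ and $\theta_3$. So its norm is zero, and $\eta=1$.

Thus $\varphi$ preserves all $F_j$ and $R_j$. Let $\psi$ be a lift of $\varphi$ to $X$, and use the coordinates of case (a). We have $\psi g=g\psi\iota^\epsilon$ with $\epsilon\in\{0,1\}$. Hence $t_j\circ\psi=(-1)^{\epsilon j}\chi\circ t_j$, where $\chi$ is a M\"obius transformation commuting with $t\mapsto-t$. It preserves $D=\{\pm1\}$. It also commutes with $\gamma(t)=it$, because $\psi$ preserves $\operatorname{div}(m)$. So $\chi(t)=\pm t$, and we choose the lift with $\chi(t)=t$. If $\epsilon=1$, then $mr'+\beta np$ would be an element of $I_0$ independent of $B$. So $\epsilon=0$, and $\psi$ is the identity by Proposition \ref{prop:model}(3).
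\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
If $\chr k=2$, both sets are empty. Let $\chr k\ne2$. The eigenvalue lies in $k$, and it is a primitive fourth root of unity by Theorem \ref{thm:main}.

For surjectivity let $i\in k$ be such a root. Let $k_0$ be the subfield it generates, and choose $\zeta\in\bar k$ with $\zeta^2=i$. The substitution $y=\zeta u$ turns \eqref{eq:surface} into
\[(1+iu^2)\bigl(x^2z^2+1+i(z-ix)^2\bigr)+4iu(z-ix)-(1-iu^2)(x^2+z^2)=0,\]
which is defined over $k_0$. It turns \eqref{eq:map} into
\[(x,u,z)\longmapsto\zeta\cdot\left(u,\ -iz,\ \frac{(z-ix)-iu(xz+i)}{u(z-ix)-(xz+i)}\right).\]
The $\iota$-invariant subfield of $k_0(x,u,z)$ is generated by $x^2$, $xu$ and $xz$. The map preserves it, because $\zeta^2\in k_0$. The minimal model of this function field over the perfect field $k_0$ is a model of $Y_\zeta$ on which $f_\zeta$ is defined. Its base change to $k$ is a pair with eigenvalue $i$.

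For injectivity take two pairs over $k$ with the same eigenvalue. By Theorem \ref{thm:main}(2) they are isomorphic over $\bar k$. Enriques surfaces in characteristic different from $2$ have no non-zero vector fields \cite[\S1.4]{CDL}. So all isomorphisms are defined over the separable closure of $k$. The isomorphisms of pairs form a torsor under the centraliser $\langle f\rangle\cong\ZZ$, on which the Galois group acts trivially. A profinite group has no non-zero continuous homomorphism to $\ZZ$. Hence the torsor has a $k$-point.
\end{proof}

\begin{thebibliography}{MMV}
\bibitem[BP]{BP} W.~Barth and C.~Peters, \textit{Automorphisms of Enriques surfaces}, Invent. Math. 73 (1983), 383--411.
\bibitem[BG]{BG} S.~Brandhorst and V.~Gonz\'alez-Alonso, \textit{527 elliptic fibrations on Enriques surfaces}, arXiv:2408.00306.
\bibitem[BMS]{BMS} S.~Brandhorst, G.~Martin and T.~Schnieders, \textit{The cone conjecture for Enriques surfaces in any characteristic}, arXiv:2604.05827.
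\bibitem[BZ]{BZ} S.~Brandhorst and M.~Zach, \textit{An explicit Enriques surface with an automorphism of minimum entropy}, arXiv:2502.19018.
\bibitem[CDL]{CDL} F.~Cossec, I.~Dolgachev and C.~Liedtke, \textit{Enriques Surfaces I}, second edition, Springer.
\bibitem[GM]{GM} B.~H.~Gross and C.~T.~McMullen, \textit{Automorphisms of even unimodular lattices and unramified Salem numbers}, J. Algebra 257 (2002), 265--290.
\bibitem[MMV]{MMV} G.~Martin, G.~Mezzedimi and D.~C.~Veniani, \textit{The Enriques surface of minimal entropy}, arXiv:2511.21286.
\bibitem[Mc07]{Mc07} C.~T.~McMullen, \textit{Dynamics on blowups of the projective plane}, Publ. Math. Inst. Hautes \'Etudes Sci. 105 (2007), 49--89.
\bibitem[Mc16]{Mc16} C.~T.~McMullen, \textit{Automorphisms of projective K3 surfaces with minimum entropy}, Invent. Math. 203 (2016), 179--215.
\bibitem[OY]{OY} K.~Oguiso and X.~Yu, \textit{Minimum positive entropy of complex Enriques surface automorphisms}, Duke Math. J. 169 (2020); arXiv:1807.09452.
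\end{thebibliography}

\end{document}
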